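\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{dfn}{Definition}[section]
\newtheorem{theorem}[dfn]{Theorem}
\newtheorem{lemma}[dfn]{Lemma}
\newtheorem{question}[dfn]{Question}
\newenvironment{pf}{\noindent{\bf Proof.}}
{\enspace\vrule height5pt depth0pt width5pt}

\def\PP{{\mathcal P}}

\begin{document}
\title{Proper conflict-free list-coloring, odd minors, and subdivisions without structure theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A proper coloring is conflict-free if each non-isolated vertex sees some color on exactly one of its neighbors.
Liu proved that excluding a subdivision of a fixed graph bounds the conflict-free choice number, and that excluding an odd minor keeps this number within an additive constant of its maximum over the induced bipartite subgraphs.
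His proof of the second theorem combines the Graph Minor Structure Theorem with an extension argument for clique-sums.
We derive both theorems from one short induction, which deletes a connected induced bipartite subgraph with boundedly many neighbors.
No structure theorem or tree-decomposition is needed.
The additive constant obtained is polynomial in the order of the excluded graph, and it suffices to exclude a totally odd subdivision instead of an odd minor.
\end{abstract}

\section{Introduction}

Proper conflict-free coloring was introduced by Fabrici, Lu\v{z}ar, Rindo\v{s}ov\'{a} and Sot\'{a}k \cite{flrs}.
It asks for a proper coloring in which every non-empty open neighborhood contains some color exactly once.
Replacing ``exactly once'' by ``an odd number of times'' gives the odd colorings of Petru\v{s}evski and \v{S}krekovski \cite{ps}.
We treat the two notions together, in the terminology of Liu \cite{l}.
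All graphs are finite and simple.

\begin{dfn}
{\rm Let $S$ be a set of positive integers with $1 \in S$.
Given a coloring of a graph $G$, a {\it witness} for a vertex $v$ is a color whose number of occurrences in $N_G(v)$ belongs to $S$.
The coloring is {\it $S$-achieved} if every non-isolated vertex has a witness.
We call $G$ {\it properly $S$-achieved $k$-colorable} if it has a proper $S$-achieved coloring with at most $k$ colors, and {\it $S$-achieved $k$-choosable} if a proper $S$-achieved coloring can be chosen from any lists of size at least $k$ assigned to its vertices.
When $S=\{1\}$, we say {\it conflict-free} instead of $S$-achieved.}
\end{dfn}

Neither sparsity nor bipartiteness alone bounds the number of colors required.
Indeed, a conflict-free coloring of the {\it $1$-subdivision} of a graph $J$, in which each edge of $J$ becomes a path of length two, restricts to a proper coloring of $J$.
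In response to a question of Caro, Petru\v{s}evski and \v{S}krekovski \cite{cps}, Liu proved the following two theorems, which are the main results of \cite{l}.

\begin{theorem}[{\cite[Theorem 1.3]{l}}] \label{thm:topo_intro}
For each graph $H$ there is an integer $c_H$ such that all graphs containing no subdivision of $H$ are conflict-free $c_H$-choosable.
\end{theorem}

The {\it odd minors} of $G$ are the graphs that arise from subgraphs of $G$ by repeatedly contracting all edges of an edge-cut.

\begin{theorem}[{\cite[Theorem 1.9]{l}}] \label{thm:odd_intro}
For each graph $H$ there is an integer $c_H$ with the following property.
Suppose that $G$ has no odd $H$-minor, $S$ is a set of positive integers containing $1$, and $k$ is a positive integer.
If all induced bipartite subgraphs of $G$ are $S$-achieved $k$-choosable (properly $S$-achieved $k$-colorable, respectively), then $G$ is $S$-achieved $(k+c_H)$-choosable (properly $S$-achieved $(k+c_H)$-colorable, respectively).
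\end{theorem}

Theorem \ref{thm:topo_intro} is deduced in \cite{l} from the structure theorem of Grohe and Marx \cite{gm}.
A simpler route, due to Hickingbotham \cite{h} and Liu \cite[Sections 5 and 6]{l}, colors greedily along a vertex ordering supplied by Zhu's bound \cite{z} on the $2$-strong coloring number.

That route is not available for Theorem \ref{thm:odd_intro}, since the graphs can be dense.
The only proof we know is the one in \cite{l}.
It builds a tree-decomposition from the Graph Minor Structure Theorem of Robertson and Seymour \cite{rs} and the odd minor structure theorem of Geelen, Gerards, Reed, Seymour and Vetta \cite{ggrsv}.
It then colors the minor-free torsos by a contraction argument, and glues all torsos by means of a strengthened coloring property that is preserved under clique-sums.
Jim\'{e}nez et al.\ \cite{jkl} later gave a direct reduction to bipartite subgraphs for conflict-free and odd colorings of arbitrary graphs.
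Their bound has order $k^2\chi(G)$ and is not for lists, so it does not imply Theorem \ref{thm:odd_intro}.

\subsection{Our results}

We prove both theorems by deleting one kind of reducible configuration.
For $B \subseteq V(G)$, let $N_G(B)$ be the set of vertices outside $B$ that have a neighbor in $B$.

\begin{dfn}
{\rm A {\it $c$-piece} of a graph $G$ is a set $B \subseteq V(G)$ such that $|B| \geq 2$, $G[B]$ is connected, and $|N_G(B)| \leq c$.}
\end{dfn}

There is no upper bound on the size of a piece.
Nevertheless, a coloring of $G-B$ extends over a $c$-piece $B$, after a small change, if we have $2c$ more colors than the induced subgraphs of $G[B]$ need.
This loss does not accumulate in an induction.
So it remains to find a suitable piece, which is a problem with no colors in it.
We find a piece inducing a star when a subdivision is excluded, and a piece inducing a bipartite graph when an odd minor is excluded.

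The argument yields more than Theorem \ref{thm:odd_intro}.
A subdivision of a graph is {\it totally odd} ({\it totally even}, respectively) if all the paths replacing edges have odd (even, respectively) length.

\begin{theorem} \label{thm:main_intro}
For each integer $h \geq 2$ there is an integer $c_h=O(h^{12})$ such that the conclusion of Theorem \ref{thm:odd_intro} holds, with $c_h$ in place of $c_H$, for every graph $G$ containing no totally odd subdivision of $K_h$.
\end{theorem}

To see that this implies Theorem \ref{thm:odd_intro}, let $h=\max\{2,|V(H)|\}$.
A totally odd subdivision of $K_h$ contains one of $H$.
In the latter, mark $v_1,v_3,\dots,v_{2j-1}$ on each path $v_0v_1\dots v_{2j+1}$ that replaces an edge.
The cut between marked and unmarked vertices consists of all but the last edge of each such path, and contracting it gives $H$.
Thus a graph with no odd $H$-minor contains no totally odd subdivision of $K_h$.

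Besides Menger's theorem, we use two known results: large average degree forces a clique subdivision (Theorem \ref{thm:mader}), and odd paths have a Gallai-type packing property (Theorem \ref{thm:paths}).
The second is one ingredient of the structure theorem in \cite{ggrsv}, so the original proof depends on it too.
It is a short consequence of the Tutte--Berge formula.

Section \ref{sec:piece} shows that pieces are reducible.
Section \ref{sec:star} finds a star and proves Theorem \ref{thm:topo_intro}.
Section \ref{sec:odd} finds a bipartite piece and proves Theorem \ref{thm:main_intro}.
Section \ref{sec:remarks} contains a question and, for completeness, a proof of Theorem \ref{thm:paths}.

\section{$S$-achieved coloring and pieces} \label{sec:piece}

The next lemma is the only place where we extend a coloring.
It uses two devices that also appear in \cite[Lemmas 3.3 and 4.1]{l}: forbidding two colors for each boundary vertex, and giving distinct colors to a few vertices together with one neighbor of each.

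\begin{lemma} \label{lemma:reduce}
Let $S$ be a set of positive integers with $1 \in S$.
Let $k$ and $c$ be positive integers.
Let $B$ be a $c$-piece of a graph $G$.
If $G-B$ is $S$-achieved $(k+2c)$-choosable and every induced subgraph of $G[B]$ is $S$-achieved $k$-choosable, then $G$ is $S$-achieved $(k+2c)$-choosable.
The same holds for proper $S$-achieved colorability.
\end{lemma}

\begin{pf}
Fix lists of size at least $k+2c$, and take a proper $S$-achieved coloring of $G-B$ from these lists.
Let $I$ consist of the vertices in $N_G(B)$ that are isolated in $G-B$, and uncolor them.
Let $Z=N_G(B)-I$.
Form a set $F$ of colors by taking, for each $z \in Z$, the color of $z$ and one witness for $z$ in $G-B$.
Form a set $W \subseteq B \cup I$ by taking each vertex of $I$ and one of its neighbors.
Then $|F|+|W| \leq 2|Z|+2|I| \leq 2c$.

Give the vertices of $W$ distinct colors from their lists, avoiding $F$.
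Remove $F$ and the colors used on $W$ from the lists on $B-W$.
At least $k$ colors remain in each list, and we use them for a proper $S$-achieved coloring of $G[B-W]$.
The sets $Z$, $W$ and $B-W$ now use pairwise disjoint sets of colors, and together they contain every neighbor of every vertex in $B \cup I$.
In particular, the coloring of $G$ is proper.

Let $v$ be a non-isolated vertex of $G$.
If $v \notin B \cup I$, then $v$ keeps its witness from $G-B$: either $v$ has no neighbor in $B \cup I$, or $v \in Z$ and its chosen witness is not used on $B \cup I$.
So assume $v \in B \cup I$.
If $v$ has a neighbor in $W$, then the color of that neighbor occurs exactly once in $N_G(v)$.
Otherwise $v \in B-W$, since every vertex of $W$ has a neighbor in $W$.
As $B$ is a piece, $v$ has a neighbor in $B$, and hence in $B-W$.
So $v$ has a witness in $G[B-W]$.
This color is not used on $Z \cup W$, so it is a witness for $v$ in $G$.

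Finally, if all the original lists are equal, then so are the reduced lists on $B-W$.
This gives the statement about colorability.
\end{pf}

\section{Subdivisions and stars} \label{sec:star}

The following theorem is due to Mader \cite{m}.
The quadratic bound, which matters only for the size of our constants, is due to Bollob\'{a}s and Thomason \cite{bt} and Koml\'{o}s and Szemer\'{e}di \cite{ks}.

\begin{theorem}[\cite{bt,ks,m}] \label{thm:mader}
For each positive integer $t$ there is a positive integer $m_t=O(t^2)$ such that every graph of average degree at least $m_t$ contains a subdivision of $K_t$.
\end{theorem}

From now on, let $d_t=2m_{2t}$.
The two density conditions in the next proof were used for defective coloring by Ossona de Mendez, Oum and Wood \cite{oow}, and we verify them as in \cite[Corollary 2.3]{ko}.

\begin{lemma} \label{lemma:star}
Let $t$ be a positive integer.
Let $G$ be a graph with at least one edge and with no totally even subdivision of $K_t$.
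Then $G$ has a $d_t^3$-piece that induces a star.
\end{lemma}

\begin{pf}
Let $d=d_t$.
We first note the following.
\begin{itemize}
\item[($*$)] If a non-null graph $J$ or its $1$-subdivision is a subgraph of $G$, then $J$ has average degree at most $d$.
\end{itemize}
Otherwise a maximum cut of $J$ gives a bipartite subgraph of average degree at least $m_{2t}$.
This subgraph contains a subdivision of $K_{2t}$, and $t$ of the branch vertices lie on the same side of the bipartition.
So both $J$ and its $1$-subdivision contain a totally even subdivision of $K_t$, a contradiction.

We may assume that $G$ has no isolated vertex.
Let $A$ be the set of vertices of degree at most $d$; it is non-empty by ($*$).
Two adjacent vertices of $A$ would form a $(2d-2)$-piece, and $2d-2 \leq d^3$.
So we may assume that $A$ is stable.
Then $R=N_G(A)$ is non-empty.
The graph $G-A$ has average degree at most $d$, while its vertices outside $R$ have degree greater than $d$ in it.
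Hence $\sum_{v \in R}\deg_{G-A}(v) \leq d|R|$.

Let $J$ be the graph on $R$ in which two vertices are adjacent if they have a common neighbor in $A$.
Assign each edge of $J$ to one such common neighbor.
Each vertex of $A$ receives at most $\binom{d}{2}$ edges.
So $J$ is the union of $\binom{d}{2}$ spanning subgraphs, in each of which the edges are assigned to distinct vertices.
The $1$-subdivision of each of these is a subgraph of $G$, so $J$ has average degree at most $d\binom{d}{2}$ by ($*$).

Therefore some $v \in R$ satisfies $\deg_{G-A}(v)+\deg_J(v) \leq d+d\binom{d}{2} \leq d^3$.
The set $B=\{v\} \cup (N_G(v) \cap A)$ induces a star with at least two vertices, and $N_G(B) \subseteq N_{G-A}(v) \cup N_J(v)$.
\end{pf}

\bigskip

Theorem \ref{thm:topo_intro} is obtained by taking $t=|V(H)|$ in the following statement.

\begin{theorem}
Let $t$ be a positive integer.
Every graph $G$ containing no subdivision of $K_t$ is conflict-free $(2d_t^3+3)$-choosable.
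\end{theorem}

\begin{pf}
Edgeless graphs are conflict-free $1$-choosable.
Stars are conflict-free $3$-choosable: color the center and one leaf differently, and let all other leaves avoid these two colors.
Now use induction on $|V(G)|$.
If $G$ has an edge, apply Lemma \ref{lemma:reduce}, with $S=\{1\}$ and $k=3$, to the piece given by Lemma \ref{lemma:star}.
\end{pf}

\section{Odd minors and bipartite pieces} \label{sec:odd}

For $T \subseteq V(G)$, a {\it $T$-path} is a path with two distinct ends in $T$ and no internal vertex in $T$.
A path is {\it odd} or {\it even} according to its length.
An odd path with both ends in $T$ splits into $T$-paths, at least one of which is odd.
We write $xPy$ for the subpath of a path $P$ between $x$ and $y$.
Disjoint always means vertex-disjoint.

\begin{theorem}[{\cite[Lemma 11]{ggrsv}}] \label{thm:paths}
Let $G$ be a graph, let $T \subseteq V(G)$, and let $\ell$ be a positive integer.
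Then either $G$ has $\ell$ disjoint odd $T$-paths, or some set of at most $2\ell-2$ vertices meets every odd $T$-path.
\end{theorem}

The rerouting in the next proof is that of Kang and Oum \cite[Lemma 4.1]{ko}, who used it to construct an odd minor.
Spending one odd path on each edge of $K_h$ makes the final assembly immediate.

\begin{lemma} \label{lemma:reroute}
Let $h \geq 2$ and $t \geq h^2$ be integers.
Let $K$ be a totally even subdivision of $K_t$ in a graph $G$, and let $T$ be its set of branch vertices.
If $G$ has $\binom{h}{2}$ disjoint odd $T$-paths, then $G$ contains a totally odd subdivision of $K_h$.
\end{lemma}

\begin{pf}
Choose a family $\PP$ of $\binom{h}{2}$ disjoint odd $T$-paths with as few edges outside $K$ as possible.
These paths contain $h^2-h$ vertices of $T$, so they avoid some set $T_0 \subseteq T$ of size $h$.
For distinct $u,a \in T$, let $Q_{ua}$ be the path of $K$ that replaces the edge $ua$.

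Let $u \in T_0$, let $a$ be an end of some $P \in \PP$, and let $Q=Q_{ua}$.
Starting from $u$, let $x$ be the first vertex of $Q$ that lies on a member $P'$ of $\PP$.
We claim that $P'=P$ and $xPa=xQa$.
This is clear if $x=a$.
Otherwise $x \notin T$, and $x$ divides $P'$ into two paths $P_1$ and $P_2$ of different parities, named so that $uQx \cup P_1$ is odd.
This odd $T$-path could replace $P'$ in $\PP$, so $P_2 \subseteq K$ by the choice of $\PP$.
Thus $P_2$ runs along $Q$ from $x$ to an end of $Q$.
Since it avoids $u$, it equals $xQa$, and the claim follows.
As $Q$ is even, $uQx$ and $xPa$ have the same parity.

Now assign to each pair $\{u,v\} \subseteq T_0$ its own path $P \in \PP$, say with ends $a$ and $b$.
Let $x \in V(Q_{ua})$ and $y \in V(Q_{vb})$ be as in the claim.
The end segments $aPx$ and $yPb$ are disjoint, because $Q_{ua}$ and $Q_{vb}$ are.
Replacing them by $uQ_{ua}x$ and $yQ_{vb}v$ turns $P$ into an odd path from $u$ to $v$.
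Over all pairs, the added segments lie in different paths $Q_{ua}$, and their interiors avoid $T$ and all members of $\PP$.
Hence the new paths form a totally odd subdivision of $K_h$ whose set of branch vertices is $T_0$.
\end{pf}

\bigskip

The following lemma takes the place of the structure theorems.
Its bipartite block is obtained as in \cite[Lemma 15]{ggrsv} and \cite[Lemma 4.4]{ko}.
The additional idea is to start inside a minimal piece, which forces the relevant attachments of the block to be single vertices.
This choice does the work of the precoloring arguments in \cite{ko,km,l}.

\begin{lemma} \label{lemma:bipartite}
Let $h \geq 2$ be an integer, and let $s=h^2$.
Let $G$ be a graph with at least one edge and with no totally odd subdivision of $K_h$.
Then $G$ has a $(d_{2s}^3+2s)$-piece that induces a bipartite graph.
\end{lemma}

\begin{pf}
The vertex set of a component with an edge is an $s$-piece, so $G$ has an inclusion-minimal $s$-piece $C$.
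If $G[C]$ contains no totally even subdivision of $K_{2s}$, then Lemma \ref{lemma:star} gives a $d_{2s}^3$-piece of $G[C]$ inducing a star, and this is a $(d_{2s}^3+s)$-piece of $G$.
So we may assume that $G[C]$ contains a totally even subdivision $K$ of $K_{2s}$.
Let $T$ be its set of branch vertices.
By Lemma \ref{lemma:reroute} and Theorem \ref{thm:paths}, applied in the whole graph $G$, there is $X \subseteq V(G)$ with $|X| \leq h^2-h-2 \leq s-3$ such that $G-X$ has no odd path with both ends in $T$.

Deleting a vertex from a subdivision of $K_n$ leaves a subdivision of $K_{n-1}$ on all but one of the branch vertices.
So $K-X$ contains a subdivision $K'$ of $K_{s+3}$ with branch vertices in $T$.
Since $K'$ is $2$-connected, it lies in a block $U$ of $G-X$.
This block is bipartite.
Indeed, if $U$ had an odd cycle, then Menger's theorem would give two disjoint paths in $U$ from two vertices of $T \cap V(U)$ to the cycle, and one of the two arcs of the cycle would complete them to an odd path with both ends in $T$.

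Call the vertex sets of the components of $G-(X \cup V(U))$ {\it outer sets}.
Since $U$ is a block of $G-X$, each outer set has at most one neighbor in $U$, and all its other neighbors are in $X$.
Let $Y$ consist of the vertices of $N_G(C) \cap V(U)$ and the neighbors in $U$ of those outer sets that meet $N_G(C)$.
Then $|Y| \leq |N_G(C)| \leq s$, so $K'-Y$ has an edge.
Let $B$ be the vertex set of the component of $G-(X \cup Y)$ containing this edge.
Then $B$ is a $2s$-piece of $G$, and it remains to show that $G[B]$ is bipartite.

Every vertex of $N_G(C)$ either belongs to $X \cup Y$, or belongs to an outer set whose neighbors are all in $X \cup Y$.
Since $G[B]$ is connected, meets $U$ and avoids $X \cup Y$, it follows that $B \cap N_G(C)=\emptyset$.
As $B$ meets $C$, we have $B \subseteq C$.

Let $D$ be an outer set that meets $B$.
Then $D \subseteq B \subseteq C$, and $D \neq C$ because $D$ avoids $K'$.
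Moreover, $|N_G(D)| \leq |X|+1 \leq s$.
The minimality of $C$ gives $|D|=1$.
So every vertex of $B-V(U)$ has degree at most one in $G-X$.
Hence every cycle of $G[B]$ lies in $U$, and $G[B]$ is bipartite.
\end{pf}

\bigskip

We can now prove Theorem \ref{thm:main_intro}, which we state again with its constant.

\begin{theorem}
Let $h \geq 2$ be an integer, and let $c=d_{2h^2}^3+2h^2=O(h^{12})$.
Let $S$ be a set of positive integers with $1 \in S$, and let $k$ be a positive integer.
Let $G$ be a graph with no totally odd subdivision of $K_h$.
\begin{enumerate}
\item If all induced bipartite subgraphs of $G$ are $S$-achieved $k$-choosable, then $G$ is $S$-achieved $(k+2c)$-choosable.
\item If all induced bipartite subgraphs of $G$ are properly $S$-achieved $k$-colorable, then $G$ is properly $S$-achieved $(k+2c)$-colorable.
\end{enumerate}
\end{theorem}

\begin{pf}
We use induction on $|V(G)|$.
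Both statements are trivial if $G$ has no edge.
Otherwise, Lemma \ref{lemma:bipartite} gives a $c$-piece $B$ such that $G[B]$ is bipartite.
The induction hypothesis applies to $G-B$, and every induced subgraph of $G[B]$ is an induced bipartite subgraph of $G$.
So Lemma \ref{lemma:reduce} completes the proof.
\end{pf}

\section{Concluding remarks} \label{sec:remarks}

To show that no structure theory enters through Theorem \ref{thm:paths}, we include a proof of it.
The argument is a Gallai-type reduction to matchings, as in \cite{ggrsv}, and we claim no novelty for it.

\medskip

\noindent{\bf Proof of Theorem \ref{thm:paths}.}
Obtain $G'$ from $G$ by adding a disjoint copy of $G-T$ and the matching $M$ that joins each $v \in V(G)-T$ to its copy $v'$.
The odd $T$-paths $av_1v_2 \dots v_{2j}b$ of $G$ correspond to the $M$-augmenting paths $av_1v_1'v_2'v_2 \dots v_{2j}'v_{2j}b$ of $G'$, and disjointness is preserved.
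So we are done if $G'$ has a matching of size $|M|+\ell$.
Otherwise the Tutte--Berge formula gives $Y \subseteq V(G')$ with $|Y|+\sum_D \lfloor |V(D)|/2 \rfloor \leq |M|+\ell-1$, where $D$ ranges over the components of $G'-Y$.

In each $D$ of odd order, choose a vertex that $M$ does not match within $D$, and give it weight $0$.
Give weight $1$ to the vertices of $Y$ and weight $1/2$ to all others.
These weights $w$ sum to at most $|M|+\ell-1$.
Let $e(v)=w(v)$ for $v \in T$, and $e(v)=w(v)+w(v')-1$ for $v \in V(G)-T$.
An $M$-partner of a vertex of weight $0$ lies in $Y$, so the numbers $e(v)$ are nonnegative multiples of $1/2$.
Their sum is at most $\ell-1$, so $X=\{v \in V(G): e(v)>0\}$ has size at most $2\ell-2$.

Suppose that an odd $T$-path avoids $X$.
On the corresponding augmenting path, both ends have weight $0$, and the weights on each edge of $M$ sum to $1$.
If this path has $y$ vertices in $Y$, then it has $y+2$ vertices of weight $0$, all in different components of $G'-Y$.
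But deleting $y$ vertices from a path leaves at most $y+1$ components, a contradiction.
\enspace\vrule height5pt depth0pt width5pt

\bigskip

We have not tried to optimize the constants, and our argument does not recover the sharper explicit bounds of \cite{l} for minor-closed families and for layered treewidth.
The bound in Lemma \ref{lemma:bipartite} must be at least quadratic in $h$.
To see this, let $n=\lfloor h^2/18 \rfloor \geq 1$.
A $3$-colorable subdivision of $K_h$ subdivides at least $h(h-3)/6$ edges, so it has more than $h^2/6$ vertices and is not contained in $K_{n,n,n}$.
On the other hand, a piece of $K_{n,n,n}$ that induces a bipartite graph misses one of the three parts, and so has at least $n$ neighbors.

\begin{question}
Does every graph with at least one edge and with no totally odd subdivision of $K_h$ have an $O(h^2)$-piece that induces a bipartite graph?
\end{question}

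By Lemma \ref{lemma:reduce}, a positive answer would give $c_h=O(h^2)$ in Theorem \ref{thm:main_intro}.

\end{document}
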